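\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cL{\mathscr{L}}
\def\cZ{\mathscr{Z}}
\def\cN{\mathscr{N}}
\def\cC{\mathscr{C}}
\def\ep{\varepsilon}
\def\vd{\mathrm{d}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Strong uniqueness for the mean curvature flow of embedded hypersurfaces with bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A geometric flow on a non-compact space is called strongly unique if it is determined by its initial data among solutions on which no curvature bound is imposed. For the mean curvature flow, B.-L. Chen and L. Yin proved this for initial submanifolds which have bounded second fundamental form and consist of a single graph in every ball of a fixed radius. In this paper, we remove the second hypothesis for properly embedded hypersurfaces of every dimension. We show that a solution with bounded second fundamental form which starts from such a hypersurface stays embedded and is the only smooth proper solution. The ambient manifold only needs to be complete with bounded sectional curvature. The proof combines a topological count of sheets with a martingale argument.
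\end{abstract}

\section{Introduction}

Whether a geometric flow is determined by its initial data is one of the first questions in its theory. On a compact manifold the answer comes from parabolic theory. On a non-compact manifold a solution may be influenced from infinity, and one usually excludes this by assuming that its curvature is bounded. A \emph{strong uniqueness} theorem makes no such assumption on the competing solution. For the Ricci flow, such a theorem was proved in dimension three by B.-L. Chen \cite{Ch}, and recently in all dimensions by S. Huang and Z. Peng \cite{HP}, for initial metrics with Ricci curvature and injectivity radius bounded from below. The injectivity radius bound, which rules out collapsing, allows one to argue locally by pseudolocality.

The mean curvature flow (MCF for short) has a parallel history. After the work of G. Huisken \cite{Hu} in the compact case, K. Ecker and G. Huisken \cite{EH} constructed a short-time solution from every complete hypersurface of $\R^{n+1}$ with bounded second fundamental form. B.-L. Chen and L. Yin \cite[Theorem 1.1]{CY} proved uniqueness among solutions with bounded second fundamental form, and M.-C. Lee and J. M. S. Ma \cite{LM} weakened this to growth conditions on both solutions. Chen and Yin also proved strong uniqueness among properly embedded solutions \cite[Theorem 1.3]{CY}, in any codimension. For this they assumed that the initial submanifold, besides having bounded second fundamental form, is \emph{uniformly graphic}: its intersection with each ball of a fixed radius centered on it is a single graph. This is the extrinsic form of non-collapsing. Further results use special structure: see \cite{DS} for certain entire graphs, and \cite{CZ,Pe,Area} for curves.

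As far as we know, it has remained open in every dimension $n\ge2$ whether the uniformly graphic condition is needed. Without it, sheets of the initial hypersurface may come arbitrarily close to each other, and there is no bound on the number of sheets in a unit ball. Pseudolocality then fails, because a fold joining two nearby sheets can travel arbitrarily fast (see Remark \ref{r:local}). The avoidance principle for non-compact flows \cite{Wh} requires a positive initial distance, so it does not separate the sheets either.

Let us also mention the stochastic methods which are available for such problems. H. M. Soner and N. Touzi \cite{ST} represented flows of mean curvature type by controlled martingales. Brownian motion for a time-dependent metric was introduced in \cite{ACT,Co}. X. Chen, L.-J. Cheng and J. Mao \cite{CCM} ran it along the time-reversed MCF and used stopped local martingales, as A. Thalmaier and F.-Y. Wang \cite{TW} had done for harmonic functions, to recover the interior derivative estimates of \cite{EH}. We will use the same process, lifted to an auxiliary space.

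In this article, we prove that the uniformly graphic condition is not needed for hypersurfaces. Let $G$ be a MCF with bounded second fundamental form in a complete manifold of bounded sectional curvature, and let $G_0$ be a proper embedding. We show that $G$ remains embedded, and that every smooth solution $F$ with $F_0=G_0$ which is proper as a map on space-time is a reparametrization of $G$. We assume no curvature bound, area bound or embeddedness for $F$. Compared with \cite{CY,LM}, we also need no bound on the ambient injectivity radius or on derivatives of the ambient curvature.

Comparing two flows by means of a distance function is a classical idea (see e.g. \cite{Il,AS}). The difficulty here is that the distance from $G$ is multi-valued, with one branch for each nearby sheet. The new ingredient is a locally constant integer which numbers these branches. It exists because nearby sheets are almost parallel and because the space-time of $F$ retracts onto the initial hypersurface. A martingale argument then shows that each branch has the same sign as its number. In particular, the branch with number zero vanishes identically.

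The remaining sections are arranged in the following way. In Section 2, we recall the Brownian motion associated with a MCF and prove an exit estimate (see Lemma \ref{l:exit}). In Section 3, we construct the sheet number and compare it with the distance (see Theorem \ref{t:sign}). In Section 4, we deduce the uniqueness theorem (see Theorem \ref{t:main}) and a sharp curvature estimate for all proper solutions in $\R^{n+1}$ (see Theorem \ref{t:euc}), and we discuss the hypotheses.

\section{Brownian motion associated with the mean curvature flow}

Let $(N,h)$ be a complete Riemannian manifold of dimension $n+1\ge2$, and let $M$ be an $n$-dimensional manifold without boundary. We do not assume that $M$ is connected or orientable. By a \emph{solution} we mean a smooth map $F:M\times[0,T]\to N$ such that every $F_t=F(\cdot,t)$ is an immersion and
\begin{equation}\label{e:mcf}
\partial_tF=\vec H+\vd F_t(W_t).
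\end{equation}
Here $\vec H$ is the mean curvature vector and $W_t$ is an arbitrary smooth time-dependent vector field on $M$. The solution is \emph{normal} if $W=0$. It is \emph{proper} if $F^{-1}(K)$ is compact in $M\times[0,T]$ for every compact $K\subset N$; this is called uniformly proper in \cite{Pe}. The second fundamental form is denoted by $A$.

Let $\nabla^t$ and $\Delta^t$ be the gradient and the Laplacian of the metric $g_t=F_t^*h$, and put
\[
\cL:=\Delta^t+W_t-\partial_t .
\]
If $\psi$ is a smooth function on an open subset of $N\times[0,T]$, then the chain rule and \eqref{e:mcf} give
\begin{equation}\label{e:chain}
\cL\big[\psi(F,t)\big]=\tr_{\vd F_t(TM)}\Hess\psi-\partial_t\psi .
\end{equation}

For $(x,t)\in M\times[0,T]$, let $X_s=(\xi_s,t-s)$, $0\le s\le t$, be the diffusion with generator $\cL$ starting from $(x,t)$. Thus $\xi$ is a Brownian motion with drift for the metrics $g_{t-s}$ (see \cite{ACT,Co}). A priori it may explode, that is, leave every compact set before reaching $M\times\{0\}$.

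We will lift this process. Let $\pi:\cZ\to M\times[0,T]$ be a local diffeomorphism of manifolds with boundary, and pull back $\cL$ and $\nabla^t$ to $\cZ$. For $z\in\cZ$, the path $X$ starting from $\pi(z)$ has a unique maximal lift $Z$ with $Z_0=z$, and $Z$ is a diffusion with generator $\cL$. If $\cC\subset\cZ$ is closed and $\pi|_{\cC}$ is proper, then the lift can be continued as long as $X$ is defined and $Z$ stays in $\cC$. By It\^o's formula, for smooth functions $u$ and $V$ on $\cZ$,
\begin{equation}\label{e:ito}
e^{I_s}u(Z_s)-\int_0^se^{I_\sigma}(\cL u+Vu)(Z_\sigma)\,\vd\sigma,
\qquad I_s:=\int_0^sV(Z_\sigma)\,\vd\sigma,
\end{equation}
is a local martingale.

\emph{In this section and the next one, we set}
\[
\ep:=\frac{1}{1000\,n},\qquad \tau:=\frac1{100\,n},
\]
\emph{and we assume that $T\le\tau$ and that the sectional curvatures of $N$ lie in $[-\ep^2,\ep^2]$.}

\begin{lemma}\label{l:exit}
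Let $F$ be a proper solution and $(x,t)\in M\times[0,T]$. Then
\[
\dist\big(F(x,t),F_0(M)\big)<1,
\]
and almost surely the process $X$ starting from $(x,t)$ is defined on all of $[0,t]$.
\end{lemma}
\begin{proof}
Put $y=F(x,t)$. By the comparison theorems, $\exp_y$ is a local diffeomorphism on $\{v\in T_yN:|v|<2\}$, and the Hessian of $|v|^2$ for the pulled-back metric is at most $2\ep|v|\coth(\ep|v|)\le3$. Hence
\[
\cZ_y:=\{(x',t',v):\ F(x',t')=\exp_yv,\ |v|<2\}
\]
projects to $M\times[0,T]$ by a local diffeomorphism, and $\cL|v|^2\le3n$ on $\cZ_y$ by \eqref{e:chain}. The subset $\{|v|\le1\}$ of $\cZ_y$ is compact, since $F$ is proper.

Lift $X$ to $\cZ_y$ starting from $(x,t,0)$. Let $\sigma$ be the first time at which $|v|=1$, with $\sigma=\infty$ if there is none. By compactness, $X$ and its lift are defined on $[0,\sigma\wedge t]$. Applying \eqref{e:ito} with $u=|v|^2$ and $V=0$, we get
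\[
\P(\sigma\le t)\le3nt\le\tfrac3{100}.
\]
On the event $\{\sigma>t\}$, the process reaches $M\times\{0\}$, and $F_0(\xi_t)$ is at distance less than $1$ from $y$. This proves the first assertion.

Let $q$ be the supremum of the explosion probability over all starting points. The strong Markov property at $\sigma$ gives $q\le\frac3{100}q$, so $q=0$.
\end{proof}

\section{The sheet number}

Throughout this section, $G:M\times[0,T]\to N$ is a normal solution with $|A|\le\ep$, such that $G_0$ is a proper embedding, and $F$ is a proper solution with $F_0=G_0$. The symbols $\cL$ and $\nabla^t$ refer to $F$. The hypersurface $\Sigma:=G_0(M)$ is closed in $N$, and therefore complete. Since
\begin{equation}\label{e:speed}
|\partial_tG|\le\sqrt n\,\ep ,
\end{equation}
the solution $G$ is proper too.

Let $\hat M$ be the double cover of $M$ formed by the unit normal vectors of $G_0$. For $a\in\hat M$, let $p(a)\in M$ be its base point, and let $\nu(a,t)$ be the unit normal of $G_t$ at $p(a)$ obtained from $a$ by continuity in $t$. We define
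\[
E_t(a,r):=\exp_{G(p(a),t)}\big(r\,\nu(a,t)\big),\qquad (a,r)\in\hat M\times(-40,40).
\]
By the Riccati comparison theorem, $E_t$ is a local diffeomorphism. For the metric $E_t^*h$, the function $r$ has the unit vector field $\partial_r$ as its gradient, and
\begin{equation}\label{e:hess}
\Hess r(\partial_r,\cdot)=0,\qquad
\|\Hess r\|_{\rm op}\le\ep\tan\big(\tfrac\pi4+\ep|r|\big)\le2\ep .
\end{equation}
For $c<40$, the map $(a,r,t)\mapsto E_t(a,r)$ is proper on $\{|r|\le c\}$. In particular, a curve of length $L$ which starts at $E_t(a,r)$ can be lifted through $E_t$ whenever $|r|+L<40$. Note that $E_t$ need not be injective on $\{|r|<c\}$, even up to the symmetry $(a,r)\mapsto(-a,-r)$, however small $c$ is.

The first lemma is a form of the familiar fact that nearby sheets of an embedded hypersurface with bounded curvature are almost parallel.

\begin{lemma}\label{l:parallel}
Let $\gamma:[0,1]\to N$ be a piecewise smooth curve of length at most $4$ with both endpoints on $\Sigma$. Then the parallel transport along $\gamma$ of the normal line of $\Sigma$ at $\gamma(0)$ makes an angle at most $\pi/6$ with the normal line of $\Sigma$ at $\gamma(1)$.
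\end{lemma}
\begin{proof}
Lift $\gamma$ through $E_0$, starting from a point with $r=0$. At the end of the lift we have $|r|\le4$. Let $w\in T_{\gamma(1)}N$ be the image of $\partial_r$ at that point. By \eqref{e:hess}, the angle between $w$ and the transported normal line is at most $8\ep$. Since $8\ep+\arcsin\frac14<\frac\pi6$, it is enough to show that the component of $w$ tangent to $\Sigma$ has length at most $\frac14$.

Suppose not. Then there is a unit-speed geodesic $c:[-32,32]\to\Sigma$ of $\Sigma$ with $c(0)=\gamma(1)$ and $\langle c'(0),w\rangle>\frac14$. Lift $c$ through $E_0$ so that it passes through the end of the lift of $\gamma$, and let $\rho(s)$ be the value of $r$ along this lift. We have
\[
|\rho(0)|\le4,\qquad\rho'(0)>\tfrac14,\qquad
|\rho''|=\big|\Hess r(c',c')+\langle\partial_r,A(c',c')\rangle\big|\le3\ep .
\]
Hence $\rho'>\frac18$ on $[-32,32]$, and $\rho$ vanishes at some $s_0$. At $s_0$ the lift is at a point $(a,0)$, where $\partial_r$ is mapped to $\nu(a,0)$. Since $G_0$ is an embedding, this vector is normal to $\Sigma$ at $c(s_0)$. Thus $\rho'(s_0)=0$, which is a contradiction.
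\end{proof}

Let $\cN:=\{y\in N:\dist(y,\Sigma)<2\}$. We call a line in $T_yN$ a \emph{normal direction} at $y\in\cN$ if it is spanned by $\vd E_0(\partial_r)$ at some point $(a,r)$ with $E_0(a,r)=y$ and $|r|<2$. Every $y\in\cN$ has at least one normal direction. If $y\in\Sigma$, the normal line of $\Sigma$ is one of them.

\begin{lemma}\label{l:line}
There is a smooth line field $\ell$ on $\cN$ which makes an angle at most $\pi/6$ with every normal direction.
\end{lemma}
\begin{proof}
Two normal directions at $y$ are tangent to two normal geodesics from $\Sigma$ to $y$. Applying Lemma \ref{l:parallel} to their concatenation, we see that the two directions make an angle at most $\pi/6$.

Using local inverses of $E_0$, we cover $\cN$ by open sets $U_i$ carrying smooth unit vector fields $n_i$ which span normal directions. Let $\{\chi_i\}$ be a locally finite partition of unity subordinate to this cover. Fix $y\in\cN$ and a unit vector $w$ spanning a normal direction at $y$. For each $i$ with $y\in U_i$, choose the sign $\epsilon_i=\pm1$ so that $\langle\epsilon_in_i,w\rangle\ge\cos\frac\pi6$. Then the vectors $\epsilon_in_i(y)$ have pairwise positive inner products. This property determines the signs up to a simultaneous change, and it persists near $y$. Hence the line $\ell_y$ spanned by $\sum_i\chi_i\epsilon_in_i(y)$ does not depend on $w$ and is smooth in $y$. The sum has length at most $1$, and its inner product with $w$ is at least $\cos\frac\pi6$. This gives the angle bound.
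\end{proof}

Consider the double cover
\[
\hat\cN:=\{(y,e):\ y\in\cN,\ e\in\ell_y,\ |e|=1\}
\]
of $\cN$, and let $\hat\Sigma\subset\hat\cN$ be the preimage of $\Sigma$. It is an embedded hypersurface which is closed in $\hat\cN$. It is co-oriented by the unit normal $\hat\nu$ which, at $(y,e)$, makes an angle at most $\pi/6$ with $e$. The usual Pontryagin--Thom construction gives a smooth map
\begin{equation}\label{e:theta}
\Theta:\hat\cN\to\R/\Z\quad\text{with}\quad
\Theta^{-1}(0)=\hat\Sigma,\qquad \vd\Theta(\hat\nu)>0\ \text{ on }\hat\Sigma .
\end{equation}
Indeed, take a positively oriented tubular neighbourhood $\hat\Sigma\times(-1,1)$ such that $\hat\Sigma\times[-\frac12,\frac12]$ is closed in $\hat\cN$. Take a smooth non-decreasing function $\eta$ with $\eta(0)=0$, $\eta'(0)>0$ and $\eta(s)=\pm\frac12$ for $\pm s\ge\frac12$. Put $\Theta=\eta(s)$ on the tubular neighbourhood and $\Theta=\frac12$ elsewhere. The neighbourhood may be arbitrarily thin at infinity; no estimate for $\Theta$ will be needed.

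We now introduce the space on which the multi-valued distance from $G$ to $F$ becomes a function:
\[
\cZ:=\big\{(x,t,a,r)\in M\times[0,T]\times\hat M\times(-1,1):\ F(x,t)=E_t(a,r)\big\}.
\]
Since $(a,r,t)\mapsto(E_t(a,r),t)$ is a local diffeomorphism, $\cZ$ is a manifold with boundary, and $\pi(x,t,a,r):=(x,t)$ is a local diffeomorphism. The restriction of $\pi$ to $\{|r|\le\frac34\}$ is proper.

To $z=(x,t,a,r)\in\cZ$ we associate the path $c_z$ in $N$ which consists of the following three pieces:
\begin{itemize}
\item[(i)] $G(p(a),s)$, with $s$ running from $0$ to $t$;
\item[(ii)] $E_t(a,s)$, with $s$ running from $0$ to $r$;
\item[(iii)] $F(x,s)$, with $s$ running from $t$ to $0$.
\end{itemize}
This path begins and ends on $\Sigma$. It lies in $\cN$, by \eqref{e:speed} for the first two pieces and by Lemma \ref{l:exit} for the third. Lift it to $\hat\cN$, starting from the point $(G_0(p(a)),e)$ with $\langle e,\nu(a,0)\rangle>0$. Composing the lift with $\Theta$ gives a loop in $\R/\Z$. We call its winding number $k(z)\in\Z$ the \emph{sheet number} of $z$.

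\begin{lemma}\label{l:k}
The function $k$ is locally constant on $\cZ$. On $\cZ\cap\{t=0\}$ we have $\sgn k=\sgn r$.
\end{lemma}
\begin{proof}
The loop depends continuously on $z$, which proves the first assertion.

If $t=0$, then $c_z$ is the geodesic $\gamma(s)=E_0(a,s)$, with $s$ running from $0$ to $r$. Let $(\gamma(s),e(s))$, $|s|<1$, be the lift used above, and let $\theta(s)$ be the real-valued lift of $\Theta(\gamma(s),e(s))$ with $\theta(0)=0$. Then $k(z)=\theta(r)$.

The vector $\gamma'(s)$ spans a normal direction. By Lemma \ref{l:line} and continuity, it makes an angle at most $\pi/6$ with $e(s)$ for every $s$. Therefore, whenever $\gamma(s)\in\Sigma$, it makes an angle at most $\pi/3$ with $\hat\nu$. By \eqref{e:theta}, $\theta'$ is then positive at every zero of $\theta$. So $s=0$ is the only zero, and $\sgn\theta(s)=\sgn s$.
\end{proof}

Next we compute the equation satisfied by the function $r$ on $\cZ$.

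\begin{proposition}\label{p:eq}
On $\cZ$ we have $|\nabla^tr|\le1$ and
\begin{equation}\label{e:r}
\cL r=-b\,r+\beta,
\end{equation}
where $b$ and $\beta$ are smooth functions with $|b|\le5n\ep^2$ and $|\beta|\le2\ep|\nabla^tr|^2$.
\end{proposition}
\begin{proof}
Locally we have $r=d(F,t)$, where the function $d$ is defined on an open subset of $N\times[0,T]$ by $d(E_t(a,r),t)=r$. In particular, $|\nabla^tr|\le|\nabla d|=1$. Let $D(a,r,t)$ be the Laplacian of $r$ for the metric $E_t^*h$, so that $D=\Delta_Nd$.

The quantity $\langle\partial_tE_t,\partial_rE_t\rangle$ does not depend on $r$, because the curves $r\mapsto E_t(a,r)$ are unit-speed geodesics. At $r=0$ it equals $\langle\vec H_G,\nu\rangle=-D(a,0,t)$. Differentiating the identity which defines $d$ with respect to $t$, we obtain
\[
(\partial_td)(E_t(a,r),t)=D(a,0,t).
\]
If $\mu$ is a unit normal of $F_t$, it follows from \eqref{e:chain} that
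\[
\cL r=D(a,r,t)-D(a,0,t)-\Hess d(\mu,\mu).
\]
By the Riccati equation and \eqref{e:hess},
\[
|\partial_rD|=\big||\Hess d|^2+\Ric(\nabla d,\nabla d)\big|\le5n\ep^2 .
\]
Hence $D(a,r,t)-D(a,0,t)=-br$ with $b$ smooth and $|b|\le5n\ep^2$. Finally, the component of $\mu$ orthogonal to $\nabla d$ has squared length $1-\langle\mu,\nabla d\rangle^2=|\nabla^tr|^2$. By \eqref{e:hess}, the function $\beta:=-\Hess d(\mu,\mu)$ satisfies the stated bound.
\end{proof}

We can now show that the relation in Lemma \ref{l:k} persists for positive times.

\begin{theorem}\label{t:sign}
At every point of $\cZ$ with $|r|\le\frac12$, we have $\sgn r=\sgn k$.
\end{theorem}
\begin{proof}
The conclusions of Lemma \ref{l:k} and Proposition \ref{p:eq} also hold for the pair $(-r,-k)$, with $\beta$ replaced by $-\beta$. So it suffices to prove that, on $\{|r|\le\frac12\}$,
\begin{equation}\label{e:goal}
k\ge0\ \Longrightarrow\ r\ge0,\qquad\qquad k>0\ \Longrightarrow\ r>0 .
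\end{equation}

Let $z\in\cZ$ lie over $(x,t)$, and let $Z$ be the lift of $X$ starting from $z$. By Lemma \ref{l:exit} and the properness of $\pi$ on $\{|r|\le\frac34\}$, the process $Z$ is defined up to time $t$ unless it leaves this set earlier. By Lemma \ref{l:k}, $k$ is constant along $Z$. Moreover, $Z_t$ lies in $\{t=0\}$, so $r(Z_t)$ has the same sign as $k(z)$ whenever it is defined.

\smallskip
\emph{Step 1: if $k(z)\ge0$ and $|r(z)|\le\frac12$, then $r(z)>-\frac14$.}
Put $r_0=r(z)$, and let $\sigma$ be the first time at which $|r(Z_s)-r_0|=\frac14$. Proposition \ref{p:eq} gives $|\cL r|\le1$. Hence, on $\{|r-r_0|\le\frac14\}$,
\[
\cL(r-r_0)^2=2(r-r_0)\cL r+2|\nabla^tr|^2\le3 .
\]
By \eqref{e:ito} we get $\P(\sigma\le t)\le48t<1$. On the event $\{\sigma>t\}$ we have $r(Z_t)\ge0$ and $|r(Z_t)-r_0|<\frac14$. Thus $r_0>-\frac14$.

\smallskip
\emph{Step 2: a supermartingale.}
Let $f:=1-e^{-r}$, which has the same sign as $r$, and let $V:=br/(e^r-1)$, which is smooth and bounded on $\cZ$. Since $\beta\le|\nabla^tr|^2$, it follows from \eqref{e:r} that
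\[
\cL f=e^{-r}\big(\cL r-|\nabla^tr|^2\big)\le-e^{-r}br=-Vf .
\]
Let $\sigma\le t$ be a stopping time such that $|r(Z_s)|\le\frac12$ on $[0,\sigma]$. By \eqref{e:ito}, the process $e^{I_s}f(Z_s)$ stopped at $\sigma$ is a bounded local supermartingale. Therefore
\begin{equation}\label{e:super}
f(z)\ge\E\big[e^{I_\sigma}f(Z_\sigma)\big].
\end{equation}

\smallskip
\emph{Step 3: the first implication in \eqref{e:goal}.}
Suppose that $k(z)\ge0$ and $-\frac12\le r(z)<0$. Let $\sigma$ be the first time at which $r(Z_s)=0$. By Step 1, we have $r(z)>-\frac14$, and $r(Z_s)$ never takes the value $-\frac14$. So $-\frac14<r(Z_s)\le0$ up to time $\sigma\wedge t$. Since $r(Z_t)$ cannot be negative, $\sigma\le t$ almost surely. Now \eqref{e:super} gives $f(z)\ge0$, which contradicts $r(z)<0$.

\smallskip
\emph{Step 4: the second implication in \eqref{e:goal}.}
By Step 3, we only have to exclude the case that $k(z)>0$ and $r(z)=0$. In this case, let $\sigma$ be the minimum of $t$ and the first time at which $r(Z_s)=\frac12$. By Step 3, $0\le r(Z_s)\le\frac12$ on $[0,\sigma]$. In both cases $\sigma<t$ and $\sigma=t$, we have $r(Z_\sigma)>0$. Hence \eqref{e:super} gives $f(z)>0$, which contradicts $r(z)=0$.
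\end{proof}

\section{Application to uniqueness}

We now drop the normalizations made in Section 2.

\subsection{Uniqueness in an ambient manifold of bounded curvature}

\begin{theorem}\label{t:main}
Let $N^{n+1}$ be a complete Riemannian manifold with bounded sectional curvature. Let $G:M^n\times[0,T]\to N$ be a normal solution of the MCF such that $G_0$ is a proper embedding and $\sup_{M\times[0,T]}|A|<\infty$. Then the following hold.
\begin{itemize}
\item[{\rm(1)}] $G_t$ is a proper embedding for every $t\in[0,T]$.
\item[{\rm(2)}] If $F:M\times[0,T]\to N$ is any proper solution with $F_0=G_0$, then $F_t=G_t\circ\varphi_t$ for a smooth family of diffeomorphisms $\varphi_t$ of $M$ with $\varphi_0={\rm id}$. If $F$ is normal, then $F=G$.
\end{itemize}
\end{theorem}
\begin{proof}
After a parabolic rescaling, we may assume that the sectional curvatures of $N$ lie in $[-\ep^2,\ep^2]$ and that $|A|\le\ep$ along $G$. Suppose first that $T\le\tau$, so that Section 3 applies. By Theorem \ref{t:sign},
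\[
\cZ_0:=\{r=0\}=\{k=0\}\cap\{|r|<\tfrac12\}.
\]
The first description shows that $\cZ_0$ is closed in $\cZ$ and that $\pi|_{\cZ_0}$ is proper. The second shows that $\cZ_0$ is open in $\cZ$. Thus $\pi|_{\cZ_0}$ is a proper local diffeomorphism, and the cardinality of its fibres is locally constant on $M\times[0,T]$.

The fibre over $(x,t)$ consists of two points for each $p\in M$ with $G_t(p)=F_t(x)$. For $t=0$ there is exactly one such $p$, namely $p=x$. Hence for every $(x,t)$ there is exactly one point $\varphi_t(x)\in M$ with
\begin{equation}\label{e:phi}
F_t(x)=G_t(\varphi_t(x)).
\end{equation}
It depends smoothly on $(x,t)$, since it is obtained from local inverses of $\pi|_{\cZ_0}$.

We may apply this to $F=G$, because $G$ is a proper solution. It shows that $G_t$ is injective. A proper injective immersion is a proper embedding, so (1) holds.

For general $F$, each $\varphi_t$ is a local diffeomorphism, because $F_t$ is an immersion. The map $(x,t)\mapsto(\varphi_t(x),t)$ is then a local diffeomorphism of $M\times[0,T]$, and it is proper because $F$ is. Its fibres over $M\times\{0\}$ are single points, so it is a diffeomorphism. Differentiating \eqref{e:phi}, we get
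\[
\partial_tF=(\partial_tG)\circ\varphi_t+\vd G_t(\partial_t\varphi_t).
\]
If $F$ is normal, the first two terms are both orthogonal to the common tangent space of $F_t$ and $G_t$. Therefore $\partial_t\varphi_t=0$ and $F=G$. This proves (2).

If $T>\tau$, then $G_\tau$ is a proper embedding by what we have just shown. We may therefore repeat the argument from time $\tau$, with $F_t$ replaced by $F_t\circ\varphi_\tau^{-1}$. Finitely many such steps cover $[0,T]$. The resulting family $\varphi_t$ is smooth on all of $[0,T]$, since $(p,t)\mapsto(G_t(p),t)$ is an embedding.
\end{proof}

\begin{remark}
Whenever a normal solution with bounded second fundamental form exists, Theorem \ref{t:main} shows that any two proper normal solutions with the same initial embedding agree on its interval of existence. For existence in curved ambient spaces we refer to \cite{Han}. As a simple example, a properly embedded minimal hypersurface with bounded second fundamental form in such an $N$ does not move under any proper solution. Some hypothesis on $N$ is necessary for uniqueness, in view of Peachey's example on a complete surface \cite{Pe}.
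\end{remark}

\subsection{Strong uniqueness and a curvature estimate in Euclidean space}

We use the following existence theorem of Ecker and Huisken. It is the combination of \cite[Proposition 4.1 and Theorem 4.2]{EH} with the interior estimates in \cite[Section 3]{EH}; see also \cite{Han}, and see \cite{CCM} for a probabilistic proof of the derivative estimates.

\medskip
\noindent\emph{Let $G_0:M^n\to\R^{n+1}$ be a smooth complete immersion with bounded second fundamental form. Then there are $T_*\in(0,\infty]$ and a smooth normal solution $G$ on $M\times[0,T_*)$ starting from $G_0$, such that $|A|$ is bounded on $M\times[0,T]$ for each $T<T_*$, and $|A|$ is unbounded on $M\times[0,T_*)$ if $T_*<\infty$.}

\begin{theorem}\label{t:euc}
Let $G_0:M^n\to\R^{n+1}$ be a smooth proper embedding with $|A|\le\Lambda$, and let $G$ and $T_*$ be as above. Then $T_*\ge(2\Lambda^2)^{-1}$.

Let $F:M\times[0,T]\to\R^{n+1}$ be any proper solution with $F_0=G_0$. Then, for $t\in[0,T]\cap[0,T_*)$, the map $F_t$ is an embedding and a reparametrization of $G_t$, and $F_t=G_t$ if $F$ is normal. Moreover, the second fundamental form of $F$ satisfies
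\begin{equation}\label{e:est}
|A|^2(x,t)\le\frac{\Lambda^2}{1-2\Lambda^2t}\qquad
\text{for } x\in M,\quad 0\le t\le T,\quad 2\Lambda^2t<1 .
\end{equation}
\end{theorem}
\begin{proof}
By Theorem \ref{t:main}, it only remains to prove \eqref{e:est} for $G$ on $[0,T_*)$; the lower bound for $T_*$ then follows.

Fix $T'<T_*$. The solution $G$ is proper on $M\times[0,T']$, because its speed is bounded. After rescaling $[0,T']$ to length $\tau$, Lemma \ref{l:exit} shows that the diffusion $X$ associated with $G$ does not explode. By \cite{Hu},
\[
(\partial_t-\Delta^t)|A|^2=-2|\nabla A|^2+2|A|^4\le2|A|^4 .
\]
Since $|A|$ is bounded, $|A|^2(X_s)+2\int_0^s|A|^4(X_\sigma)\,\vd\sigma$ is a submartingale. So the bounded function $m(t):=\sup_M|A|^2(\cdot,t)$ satisfies
\[
m(t)\le y(t):=\Lambda^2+2\int_0^tm(s)^2\,\vd s .
\]
Then $y'\le2y^2$ almost everywhere, and integrating this inequality gives \eqref{e:est}.
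\end{proof}

Equality holds in \eqref{e:est} for the shrinking cylinder $S^1\times\R^{n-1}$.

\subsection{Remarks on the hypotheses}

\begin{remark}
The spiral $u\mapsto u(\cos u^2,\sin u^2)$, $u\in\R$, is properly embedded and has bounded curvature. It meets the first coordinate axis at the points $\pm\sqrt{j\pi}$, $j\ge0$, whose spacing tends to zero. Its product with $\R^{n-1}$ therefore satisfies the hypotheses of Theorem \ref{t:euc} but is not uniformly graphic. The number of its sheets in a unit ball is unbounded.
\end{remark}

\begin{remark}\label{r:local}
There is no local version of \eqref{e:est}. For $L,\lambda>0$, consider the grim reaper
\[
x_2=\lambda t-L-\lambda^{-1}\log\cos(\lambda x_1),\qquad|x_1|<\frac{\pi}{2\lambda}.
\]
At $t=0$, its curvature in the ball of radius $L/2$ about the origin is at most $\lambda e^{-\lambda L/2}$. At $t=L/\lambda$, its tip reaches the origin with curvature $\lambda$. Letting $\lambda\to\infty$, we see that an initial curvature bound on a ball, however large, gives no curvature estimate for any fixed positive time.

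In our proof, the global input is that $F$ is defined on the product $M\times[0,T]$, which provides the piece (iii) of the path $c_z$. We make no claim about weak solutions, or about flows whose topology changes at the initial time, such as those in \cite{BBF}.
\end{remark}

\begin{remark}
Embeddedness and codimension one are essential to our construction of the sheet number, since together they give a local ordering of the sheets. We do not know whether the uniqueness assertion of Theorem \ref{t:euc} holds for properly immersed initial data or in higher codimension.
\end{remark}

\end{document}
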